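# Simpson-Visser black holes are massive, and phantom hair lowers the free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric, asymptotically flat black holes in Einstein gravity with magnetic nonlinear electrodynamics (NLED) and a phantom scalar with an arbitrary potential. The Simpson-Visser (SV) black hole of this class was recently reported to have zero thermodynamic mass and a higher free energy than its scalar-free counterpart. We show that both conclusions come from normalizing the magnetic potential differently for the two solutions. With a common normalization the ordering is reversed, and the reversal follows from a general comparison theorem. If the electromagnetic Lagrangian divided by the magnetic field strength is convex, every hairy black hole has more entropy than a scalar-free black hole of equal mass and charge. This convexity is also necessary. For Maxwell theory and all higher power laws, every hairy black hole has a lower free energy than a scalar-free black hole at equal temperature and magnetic potential. For the SV black hole of mass $m$ and core scale $\alpha$, the free-energy gap exceeds $3\alpha^2/(40m)$, and this constant is optimal.

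## I. Introduction

The singularities inside the black holes of General Relativity have motivated a long search for regular alternatives, starting with Bardeen's metric [1] and its realization in nonlinear electrodynamics (NLED) [2]. When a regular geometry and a singular one solve the same field equations, black-hole thermodynamics offers a way of comparing them.

A much-studied example is the Simpson-Visser (SV) spacetime [3], in which the Schwarzschild singularity gives way to a minimal sphere of radius $\alpha$. As in the earlier black holes of Bronnikov and Fabris [4], the minimal sphere is held open by a phantom scalar. The complete source consists of this scalar, a potential proportional to $\cos^5\phi$, and a magnetic field with Lagrangian proportional to $\mathcal F^{5/4}$ [5,6].

Karakasis, Saridakis and Tang [7] wrote this theory with fixed couplings, so that $\alpha$ is an integration constant, and analyzed its Euclidean action. They concluded that the SV black hole has zero thermodynamic mass. From plots for several values of the coupling, they also concluded that its free energy always exceeds that of the singular, scalar-free black hole in the same heat bath. More recently, Bronnikov, Ibadov and Kunz [8] studied the dynamics of the solution and found growing radial modes.

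In this work we revisit the thermodynamic comparison and carry it out analytically, for an arbitrary scalar potential and without assuming any form for the hairy solution. We first show that the vanishing mass is the result of a charge-dependent shift of the energy, which was applied to only one of the two black holes. We then prove the following statements, where $L(b)$ is the electromagnetic Lagrangian as a function of the magnetic field strength.

1. If $L(b)/b$ is convex, a hairy black hole has strictly greater entropy than a scalar-free black hole with the same mass and charge.
2. If $L(b)/b$ is not convex, statement 1 fails for some scalar potential.
3. If $L(b)/b$ is convex, the grand-canonical free energy $\mathcal G$ of a hairy black hole is either negative or strictly below the free energy $\mathcal G_0$ of some scalar-free black hole in the same bath. For $\mathcal L\propto\mathcal F^s$ with $s\ge1$, a bath admits at most one scalar-free black hole, and $\mathcal G<\mathcal G_0$ whenever it exists.
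4. Every SV black hole satisfies $\mathcal G_0-\mathcal G>3\alpha^2/(40m)$.

The paper is organized as follows. Section II fixes the class of theories and solutions. Section III determines the mass and the first law. Sections IV and V contain the entropy and free-energy comparisons, and Sec. VI specializes them to the SV spacetime. We conclude in Sec. VII. Statement 2 is proved in Appendix A.

## II. The theory and its black-hole solutions

We begin by stating our assumptions and recalling the two explicit families that we will need. The action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{R+2\nabla_\mu\phi\nabla^\mu\phi-V(\phi)-\mathcal L(\mathcal F)\Big\},\qquad \mathcal F=F_{\mu\nu}F^{\mu\nu}. \tag{2.1}
$$

Newton's constant is set to one, so the energies, entropies and magnetic potentials of [7] must be divided by $8\pi$ before comparison with ours. The potential $V$ is any $C^2$ function with a flat vacuum, $V(\phi_\infty)=V'(\phi_\infty)=0$. Its sign is unrestricted.

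We consider the fields

$$
ds^2=-F(r)dt^2+\frac{dr^2}{F(r)}+w(r)^2d\Omega^2,\qquad \phi=\phi(r),\qquad A=Q\cos\theta\,d\varphi, \tag{2.2}
$$

with $Q\ge0$ without loss of generality. The magnetic field strength is $b=Q/w^2$, and $\mathcal F=2b^2$. We write

$$
L(b)\equiv\mathcal L(2b^2)\equiv b\,\ell(b),\qquad e(w)\equiv w^2\mathcal F\mathcal L_{\mathcal F}=\frac Q2L'\!\left(\frac Q{w^2}\right). \tag{2.3}
$$

Throughout, $L$ is $C^2$ for $b\ge0$ and smooth for $b>0$, with $L(0)=L'(0)=0$ and $L''>0$ for $b>0$. Hence $\ell$ increases strictly from zero, while $e(w)$ is nonincreasing and is $O(w^{-2})$ at large $w$.

Except in Appendix A, we also assume

$$
\ell''(b)\ge0\qquad\text{for all } b>0. \tag{2.4}
$$

Then $\ell$ and $L'\ge\ell$ grow at least linearly. Condition (2.4) holds for any finite sum of powers $\mathcal F^s$, $s\ge1$, with positive coefficients. Maxwell theory is the borderline case $\ell''=0$.

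The Einstein equations are equivalent to

$$
w''=w\phi'^2, \tag{2.5}
$$

$$
(w^2F')'=2e(w)-w^2(V+L), \tag{2.6}
$$

$$
\big[w^4(F/w^2)'\big]'=2\,[e(w)-1]. \tag{2.7}
$$

The electromagnetic equation holds identically. The scalar equation is

$$
(w^2F\phi')'=-\tfrac14w^2V'(\phi), \tag{2.8}
$$

and it follows from the Bianchi identity wherever $\phi'\ne0$.

By a black hole we mean a $C^2$ solution on $[r_h,\infty)$ with $w>0$, $F(r_h)=0$, $F'(r_h)>0$ and $F>0$ for $r>r_h$. At infinity we require

$$
w=r+O(r^{-1}),\qquad F=1-\frac{2M}r+O(r^{-2}),\qquad\phi=\phi_\infty+O(r^{-1}), \tag{2.9}
$$

with the corresponding fall-off of the first derivatives. The first condition fixes the origin of $r$, so $r_h$ may have either sign. We allow a throat outside the horizon. The black hole is *hairy* if $\phi$ is not constant. Its ADM mass is $M$, and its temperature and entropy are $T=F'(r_h)/4\pi$ and $\mathcal S=\pi w_h^2$, where $w_h=w(r_h)$.

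The scalar-free solutions have $\phi=\phi_\infty$ and $w=r$. Subtracting (2.7) from (2.6) and integrating gives

$$
F_0(r)=\frac2r\big[M_0(r,Q)-M\big],\qquad M_0(\rho,Q)\equiv\frac\rho2+\frac14\int_\rho^\infty z^2L\!\left(\frac Q{z^2}\right)dz. \tag{2.10}
$$

Thus $M_0(\rho,Q)$ is the mass of the scalar-free solution with a horizon of radius $\rho$. Its temperature $T_0$ is given by

$$
2\pi T_0\,\rho=\partial_\rho M_0=\tfrac14\big[2-Q\,\ell(Q/\rho^2)\big]. \tag{2.11}
$$

For $Q>0$ this expression changes sign once, at the extremal radius $\rho_e$, where $M_0$ takes its minimum value $M_e$. For $Q=0$ we set $\rho_e=M_e=0$. In both cases $M_0$ is strictly increasing for $\rho>\rho_e$.

Finally, for $V=h_1\cos^5\phi$ and $\mathcal L=f_1\mathcal F^{5/4}$ with $h_1,f_1>0$, the theory admits the SV solution [5,7]

$$
w=\sqrt{r^2+\alpha^2},\qquad F=1-\frac{2m}w,\qquad\phi=\arctan\frac r\alpha, \tag{2.12}
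$$

$$
m=\frac58h_1\alpha^3,\qquad Q=\frac{\alpha^2}{\sqrt2}\left(\frac{3h_1}{2f_1}\right)^{2/5}. \tag{2.13}
$$

On this solution $L=12m\alpha^2/(5w^5)$ and $e=3m\alpha^2/w^3$. It is a black hole for $\alpha<2m$.

## III. Thermodynamic mass and the first law

Two solutions can be compared only if their energies are defined by the same boundary term. We therefore determine that term for all fields obeying (2.9), in the manner of Regge and Teitelboim [9].

For a Euclidean metric with $g_{\tau\tau}=N^2F$ and period $\beta$, the reduced action is [7]

$$
\mathcal I_E=\beta\int_{r_h}^\infty N\mathcal H\,dr+\mathcal B,
$$

$$
\mathcal H=\frac12\Big[ww'F'+2Fww''+Fw'^2-1-Fw^2\phi'^2+\tfrac12w^2(V+L)\Big]. \tag{3.1}
$$

We vary around a solution, with $N=1$ and $\beta=1/T$. The variation need not solve the field equations, but it must preserve (2.9) and the existence of a horizon. The bulk terms in $\delta F$, $\delta w$ and $\delta\phi$ vanish by (2.5)–(2.8), leaving

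$$
\delta\!\int_{r_h}^\infty\!\mathcal H\,dr=\frac12\Big[ww'\delta F-wF'\delta w+2wF\delta w'-2Fw^2\phi'\delta\phi\Big]_{r_h}^\infty+\Phi\,\delta Q, \tag{3.2}
$$

where

$$
\Phi=\frac14\int_{r_h}^\infty L'\!\left(\frac Q{w^2}\right)dr,\qquad 2\Phi Q=\int_{r_h}^\infty e(w)\,dr. \tag{3.3}
$$

This $\Phi$ is the usual magnetic potential difference between the horizon and infinity [10].

At infinity only the first term in the bracket survives, and it contributes $-\delta M$. At the horizon $\delta F=-F'\delta r_h$ and $\delta w=\delta w_h-w'\delta r_h$, so the contribution is $\frac12w_hF'\delta w_h=T\delta\mathcal S$. Hence

$$
\delta\!\int_{r_h}^\infty\!\mathcal H\,dr=-\delta M+T\delta\mathcal S+\Phi\,\delta Q. \tag{3.4}
$$

Since $\mathcal H=0$ on shell, every family of solutions obeys the standard first law

$$
\delta M=T\delta\mathcal S+\Phi\,\delta Q. \tag{3.5}
$$

Moreover, stationarity of $\mathcal I_E$ at fixed $\beta$ and $Q$ requires $\delta\mathcal B=\beta\,\delta M-\delta\mathcal S$. The energy is therefore $M+C(Q)$, with *one and the same* function $C$ for all configurations of charge $Q$, hairy or not. The associated chemical potential is $\Phi+C'(Q)$.

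The covariant Gibbons-Hawking action [11] selects $C=0$. By the trace of the Einstein equations and (2.6), the expression in braces in (2.1) equals $V+L-2e/w^2=-(w^2F')'/w^2$ on shell. Adding the extrinsic-curvature term with flat-space subtraction, we obtain

$$
\mathcal I_E=\frac\beta4\big[w^2F'\big]_{r_h}^\infty-\frac\beta2\lim_{r\to\infty}\Big(\tfrac12w^2F'+2ww'F-2w\sqrt F\Big)=\beta(M-T\mathcal S). \tag{3.6}
$$

For a magnetic solution this is the action at fixed charge [12]. The grand-canonical free energy is thus

$$
\mathcal G=M-T\mathcal S-\Phi Q. \tag{3.7}
$$

This free energy has a simple geometric form. Define $U=F/w^2$ and $X=w^4U'$. From (2.9), $X=6M-2r+O(r^{-1})$, so (2.7) integrates to

$$
X(r)=6M-2r-2\int_r^\infty e(w(z))\,dz. \tag{3.8}
$$

At the horizon $X$ takes the value $X_h=4\pi Tw_h^2=4T\mathcal S$. Therefore, for every potential,

$$
3M=2T\mathcal S+2\Phi Q+r_h,\qquad\mathcal G=\frac{r_h-M}2. \tag{3.9}
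$$

For the SV black hole it is convenient to use $x=r_h/2m=\sqrt{1-\alpha^2/4m^2}$, which lies in $(0,1)$. Since $\int_{r_h}^\infty w^{-3}dr=(1-x)/\alpha^2$, we find

$$
M=m,\qquad T=\frac x{8\pi m},\qquad\mathcal S=4\pi m^2,\qquad\Phi=\frac{3m}{2Q}(1-x),\qquad\mathcal G=m\Big(x-\frac12\Big). \tag{3.10}
$$

Along the family (2.13) one has $m\propto Q^{3/2}$. It follows that $T\delta\mathcal S=x\,\delta m$ and $\Phi\,\delta Q=(1-x)\delta m$, in agreement with (3.5).

We can now locate the origin of the vanishing mass. In Eq. (4.9) of [7], the integral of $w^{-3}$ is written using the primitive $r/(\alpha^2w)$, and the limiting value $1/\alpha^2$ of this primitive is counted as a surface term at infinity. However, the contribution of the region $r>R$ to the integral is $O(R^{-2})$. The constant $1/\alpha^2$ only reflects the choice of primitive.

That choice moves the amount $(3m/2Q)\delta Q=\delta m$ from the work term into the mass. It is equivalent to taking $C(Q)=-m(Q)$, and it reproduces the results of [7]: zero mass, potential $-3mx/(2Q)$ and free energy $r_h/2$. For the scalar-free black hole, [7] uses a primitive that vanishes at infinity, which corresponds to $C=0$. The two free energies compared there thus belong to different boundary terms, and the two potentials that are set equal have different zero points.

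In what follows we use $C=0$ for both solutions. The comparison of the next section does not depend on $C$ at all.

## IV. Entropy at fixed mass and charge

We now compare an arbitrary hairy black hole with the scalar-free solution of the same $M$ and $Q$. The idea is to match the two geometries in a radial variable for which (2.7) has the same left-hand side in both.

By (2.5), $1-w'(r)=\int_r^\infty w\phi'^2dz$. If this vanished at some $r$, then $\phi$ would equal $\phi_\infty$ from there outward. Uniqueness for the ordinary differential equation (2.8) would then make $\phi$ constant in the whole exterior. A hairy black hole therefore has $w'<1$ everywhere. Since $w-r\to0$, we get

$$
z<w(z)<w(r)+z-r\qquad\text{for } z>r\ge r_h. \tag{4.1}
$$

Define the comparison radius $y(r)>0$ by

$$
\frac1{3y(r)^3}=\int_r^\infty\frac{dz}{w(z)^4}. \tag{4.2}
$$

The upper bound in (4.1) shows that the integral exceeds $1/(3w(r)^3)$. Together with (2.9), this gives

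$$
y<w,\qquad y'=\frac{y^4}{w^4}>0,\qquad y=r+O(r^{-1}). \tag{4.3}
$$

In particular, $w>y_h\equiv y(r_h)$ throughout the exterior.

The scalar-free counterparts of $U$ and $X$, at the same $M$ and $Q$, are

$$
U_0(z)=\frac{2[M_0(z,Q)-M]}{z^3},\qquad X_0(z)=z^4U_0'(z)=6M-2z-2\int_z^\infty e(u)\,du. \tag{4.4}
$$

They are defined for all $z>0$, whether or not the scalar-free solution has a horizon. Setting $p(z)=z^4[e(z)-1]$, we obtain from (2.7) and (4.3)

$$
\frac d{dr}\big[U-U_0(y)\big]=\frac{X-X_0(y)}{w^4},\qquad\frac d{dr}\big[X-X_0(y)\big]=\frac{2\,[p(w)-p(y)]}{w^4}. \tag{4.5}
$$

Both differences tend to zero at infinity. For the second one this uses (3.8), the equality of the masses, and $y-r\to0$.

The sign of the last expression in (4.5) is controlled by (2.4). Inserting $e=\frac Q2(\ell+b\ell')$ with $b=Q/z^2$, and using (2.11), we find

$$
p'(z)=z^3\big[4(e-1)+ze'\big]=-z^3\big[Qb^2\ell''(b)+8\,\partial_zM_0(z,Q)\big]. \tag{4.6}
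$$

Hence $p$ is strictly decreasing for $z\ge\rho_e$, and $p(w)<p(y)$ wherever $y\ge\rho_e$. Integrating the two equations (4.5) inward from infinity gives

$$
X(r)>X_0(y(r)),\qquad U(r)<U_0(y(r))\qquad\text{whenever } y(r)\ge\rho_e. \tag{4.7}
$$

Suppose that $y_h\le\rho_e$. Then $y=\rho_e$ at some $r\ge r_h$. At that point $0\le U<U_0(\rho_e)$, which means $M<M_e$. Consequently, if $M\ge M_e$, the inequalities (4.7) apply at the horizon, where $U=0$:

$$
M\ge M_e\quad\Longrightarrow\quad y_h>\rho_e,\qquad M<M_0(y_h,Q),\qquad X_0(y_h)<X_h. \tag{4.8}
$$

Now assume that a scalar-free black hole with the same $M$ and $Q$ exists, and let $\rho_0$ be its outer horizon radius. Then $M=M_0(\rho_0,Q)\ge M_e$. Since $M_0$ increases beyond $\rho_e$, (4.8) gives $y_h>\rho_0$. We conclude that

$$
w(r)>\rho_0\quad\text{for all } r\ge r_h,\qquad\text{and in particular}\qquad\mathcal S>\mathcal S_0=\pi\rho_0^2. \tag{4.9}
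$$

This proves statement 1. Even a throat outside the horizon must be larger than the scalar-free horizon. For Maxwell theory, (4.9) reads $w_h>M+\sqrt{M^2-Q^2}$, which is the charged Penrose inequality reversed.

The closest earlier results concern the opposite inequality. Hayward proved the charged Penrose inequality in spherical symmetry under the dominant energy condition [13]. Yang, Li and Cai [14] proved the uncharged one for static spherical black holes under the null energy condition, using a quasi-local mass built from the same quantity $X$. For $Q=0$ and monotonic $w$, their argument with the signs reversed also gives (4.9). Xiao and Yang [15] obtained charged anti-de Sitter versions under the null energy condition, with the charge replaced by a redshift-weighted charge or by the chemical potential. The absence of $V$ from (2.7) already underlies the construction of [4]. The comparison radius (4.2) is what allows us to keep the conserved charge and to treat NLED and exterior throats.

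## V. Free energy at fixed temperature and magnetic potential

In a common heat bath the two black holes generally differ in both mass and charge, so (4.9) does not settle their ordering. We first prove the inequality

$$
M-\pi Tw_h^2<M_0(\rho,Q)-\pi T\rho^2\qquad\text{for all }\rho>0\text{ with } r_h\le\rho\le w_h, \tag{5.1}
$$

where $T$ is the temperature of the hairy black hole.

If $M<M_e$, then $M<M_0(\rho,Q)$, and (5.1) follows from $\rho\le w_h$. The same is true if $M\ge M_e$ and $\rho\ge y_h$, by (4.8). It remains to treat $M\ge M_e$ and $\rho<y_h$. In that case we claim that

$$
X_0(z)\le X_h\qquad\text{for }\rho\le z\le y_h. \tag{5.2}
$$

There are two possibilities.

- If $e(y_h)\ge1$, then $X_0'=2(e-1)\ge0$ for $z\le y_h$. Thus $X_0(z)\le X_0(y_h)<X_h$ by (4.8).
- If $e(y_h)<1$, then $e(w)<1$ throughout the exterior, because $w>y_h$. Hence $X$ is decreasing. Since $z\ge r_h$, we have $X_h\ge X(z)$. Comparing (3.8) with (4.4) and using $w(u)>u$, we also have $X(z)\ge X_0(z)$.

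This proves (5.2). Now $U_0(y_h)>0$ by (4.8), and so

$$
\frac{2[M-M_0(\rho,Q)]}{\rho^3}=-U_0(\rho)<\int_\rho^{y_h}\frac{X_0(z)}{z^4}dz\le\frac{X_h}3\left(\frac1{\rho^3}-\frac1{w_h^3}\right). \tag{5.3}
$$

With $t=\rho/w_h$ and $X_h=4\pi Tw_h^2$, this becomes

$$
M-M_0(\rho,Q)<\tfrac23\pi Tw_h^2(1-t^3)\le\pi Tw_h^2(1-t^2). \tag{5.4}
$$

The last step uses $3(1-t^2)-2(1-t^3)=(1-t)^2(1+2t)\ge0$. This completes the proof of (5.1).

We next choose $\rho$ so as to match the magnetic potentials. The scalar-free potential is

$$
\Phi_0(\rho,q)=\partial_qM_0(\rho,q)=\frac14\int_\rho^\infty L'\!\left(\frac q{z^2}\right)dz. \tag{5.5}
$$

For $Q>0$, the function $\Phi_0(\rho,Q)$ decreases strictly from $\infty$ to $0$ as $\rho$ increases. There is therefore a unique $\rho_*>0$ with $\Phi_0(\rho_*,Q)=\Phi$. Inserting the bounds (4.1) into (3.3) gives $\Phi\ge\Phi_0(w_h,Q)$, and also $\Phi\le\Phi_0(r_h,Q)$ if $r_h>0$. Hence

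$$
r_h\le\rho_*\le w_h, \tag{5.6}
$$

which is the range covered by (5.1). For $Q=0$ we take $\rho_*=w_h$.

Consider the off-shell free energy of the scalar-free sector in the given bath,

$$
g(\rho)=\min_{q\ge0}\big[M_0(\rho,q)-\Phi q\big]-\pi T\rho^2. \tag{5.7}
$$

Because $L''>0$, the function $M_0$ is strictly convex in $q$. The minimum is attained at the unique $q(\rho)$ for which $\Phi_0(\rho,q)=\Phi$. In particular $q(\rho_*)=Q$. Subtracting $\Phi Q$ from (5.1) at $\rho=\rho_*$, we obtain

$$
\mathcal G<g(\rho_*). \tag{5.8}
$$

The function $g$ is $C^1$, and (2.11) gives $g'(\rho)=2\pi\rho\,[T_0(\rho,q(\rho))-T]$. Its critical points are therefore precisely the scalar-free black holes with temperature $T$ and potential $\Phi$. Its critical values are their free energies $\mathcal G_0$.

If $\mathcal G\ge0$, then $g(\rho_*)>0$. Since $g\le\rho/2-\pi T\rho^2$, the function $g$ then attains a global maximum at some $0<\rho<\infty$. We have shown that

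$$
\mathcal G<0,\qquad\text{or}\qquad\mathcal G<\mathcal G_0\ \text{ for some scalar-free black hole with the same }(T,\Phi). \tag{5.9}
$$

For a power law $\mathcal L\propto\mathcal F^s$ with $s\ge1$, we have $M_0-\rho/2\propto q^{2s}\rho^{3-4s}$. The minimization in (5.7) then gives

$$
g(\rho)=\frac\rho2-c\,\rho^\gamma-\pi T\rho^2,\qquad\gamma=\frac{4s-3}{2s-1}\ge1, \tag{5.10}
$$

where $c\ge0$ is independent of $\rho$. This function is strictly concave, so it has at most one critical point, which is its global maximum. For $s>1$ that point always exists. By (5.8),

$$
\mathcal G<\mathcal G_0(T,\Phi) \tag{5.11}
$$

whenever the bath admits a scalar-free black hole. This completes the proof of statement 3.

For Maxwell theory $c=\Phi^2/2$. The result then reads $\mathcal G<(1-\Phi^2)^2/(16\pi T)$ for $\Phi<1$, and $\mathcal G<0$ for $\Phi\ge1$.

## VI. The Simpson-Visser black hole in a heat bath

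The theory of [7] has $s=5/4$, so (5.11) applies to all of its hairy black holes. For the SV family we can also bound the size of the gap.

At the charge (2.13),

$$
M_0(\rho,Q)=\frac\rho2+\frac{3m\alpha^2}{10\rho^2},\qquad\alpha^2=4m^2(1-x^2). \tag{6.1}
$$

The matching condition $\Phi_0(\rho_*,Q)=\Phi$ reads $1/(2\rho_*^2)=(1-x)/\alpha^2$. Its solution is

$$
\rho_*=2mv,\qquad v=\sqrt{\frac{1+x}2},\qquad\frac1{\sqrt2}<v<1. \tag{6.2}
$$

Using (3.10), and then $x=2v^2-1$, we find

$$
\frac{g(\rho_*)-\mathcal G}m=v-1+(1-x)\Big(\frac35+\frac x4\Big)=\frac3{10}(1-x^2)+\frac{(1-v)^2(2v^2+4v-3)}{10}. \tag{6.3}
$$

The last term is positive in the range (6.2). Since $\mathcal G_0=\max g\ge g(\rho_*)$, every SV black hole satisfies

$$
\mathcal G_0-\mathcal G>\frac{3\alpha^2}{40m}=\frac3{25h_1\alpha}. \tag{6.4}
$$

This is statement 4.

The constant $3/40$ cannot be increased. By (5.10), $g''\le-2\pi T$, so $\mathcal G_0-g(\rho_*)\le g'(\rho_*)^2/(4\pi T)$. For $\alpha/m\to0$,

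$$
g'(\rho_*)=\frac{1-xv}2-\frac{3(1-x)}{5v}=O\!\left(\frac{\alpha^2}{m^2}\right). \tag{6.5}
$$

Combining this with (6.3) gives

$$
\mathcal G_0-\mathcal G=\frac{3\alpha^2}{40m}\left[1+O\!\left(\frac{\alpha^2}{m^2}\right)\right]. \tag{6.6}
$$

Two further features follow from these formulas. First, $\mathcal G_0$ is always positive by (5.10), whereas (3.10) shows that $\mathcal G$ is negative for $\sqrt3\,m<\alpha<2m$. In that range the SV black hole also has a lower free energy than thermal flat space.

Second, minimizing (6.1) gives $M_e=\frac34(6m\alpha^2/5)^{1/3}$. For $\alpha^2\le160m^2/81$, the scalar-free solution with the same mass and charge has a horizon, and its entropy is smaller than $4\pi m^2$. For larger $\alpha/m$ it has no horizon, and the SV black hole is lighter than every scalar-free black hole of its charge.

## VII. Conclusions

We have compared black holes carrying phantom scalar hair with the scalar-free black holes of the same theory. When a single boundary term is used for both, normalized as in the covariant Euclidean action, the thermodynamic mass of the SV black hole is its ADM mass. Its free energy is $(r_h-m)/2$, which lies below that of the singular black hole in the same bath by more than $3\alpha^2/(40m)$. This reverses the ordering reported in [7].

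The ordering does not rely on the SV metric or on its particular potential. For Maxwell theory and all higher power laws, phantom hair always raises the entropy at fixed mass and charge, and always lowers the free energy at fixed temperature and magnetic potential. Within the class of Lagrangians of Sec. II, the entropy inequality holds for every scalar potential if and only if $L(b)/b$ is convex.

These results compare static, spherically symmetric saddle points in the two stated ensembles. They do not imply dynamical stability, since the phantom energy is unbounded below, and they are compatible with the radial instability found in [8]. Whether the inequalities survive rotation remains open.

## Appendix A: Necessity of the convexity condition

Let $L$ satisfy the assumptions of Sec. II other than (2.4), and suppose that $\ell''(b_*)<0$ for some $b_*>0$. We construct a potential and a hairy black hole that violate (4.9). We use the inverse method of [4], in which $w$ is chosen first and $V$ is read off at the end.

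Take $Q=2/\ell(b_*)$. By (2.11) the extremal radius is $\rho_e=\sqrt{Q/b_*}$, and by (4.6) we have $p'(\rho_e)>0$. Fix $r_h=\rho>\rho_e$ and set

$$
w=r+\lambda\sigma(r),\qquad\sigma=\sigma_1(r)+\frac\eta r,\qquad\lambda,\eta>0, \tag{A1}
$$

where $\sigma_1\ge0$ is smooth, convex and zero at large $r$.

Define $X$ by (3.8), fix $M=M(\lambda)$ by the condition $\int_\rho^\infty Xw^{-4}dr=0$, and put

$$
F=-w^2\int_r^\infty\frac X{w^4}\,dz,\qquad\phi=\phi_\infty-\int_r^\infty\sqrt{\frac{w''}w}\,dz. \tag{A2}
$$

Then (2.5), (2.7) and (2.9) hold, and $F(\rho)=0$. At $\lambda=0$ we recover the scalar-free black hole of radius $\rho$, for which $X(\rho)>0$. For small $\lambda$ we still have $X(\rho)>0$ and $w'>0$. The function $X$ is then concave and tends to $-\infty$, so it has exactly one zero. It follows that $F'(\rho)>0$ and that $F>0$ for $r>\rho$.

Since $\phi'>0$, Eq. (2.6) defines $V$ as a smooth function on $[\phi(\rho),\phi_\infty)$, and (2.8) follows from the Bianchi identity. At large $r$,

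$$
w^2\phi'=\sqrt{2\lambda\eta}\,(1+\lambda\eta/r^2)^{3/2},
$$

and (2.7) gives $F''=O(r^{-3})$. Equations (2.6) and (2.8) then yield $V\to0$, $V'(\phi)=O(r^{-4})$ and $V''(\phi)=O(r^{-3})$. Thus $V$ extends to a $C^2$ potential with a flat vacuum at $\phi_\infty$, and (A1)–(A2) describe a hairy black hole of that theory.

Differentiating the condition $\int_\rho^\infty Xw^{-4}dr=0$ at $\lambda=0$, and exchanging the order of integration, we obtain

$$
3\frac d{d\lambda}\big[M-M_0(w_h,Q)\big]_{\lambda=0}=\int_\rho^\infty k(r)\,\sigma(r)\,dr-3\sigma(\rho)\,\partial_\rho M_0(\rho,Q), \tag{A3}
$$

where

$$
k(r)=\left(1-\frac{\rho^3}{r^3}\right)e'(r)+\frac{6\rho^3X_0(r)}{r^5}. \tag{A4}
$$

Here $X_0$ is evaluated at the mass $M_0(\rho,Q)$. The right-hand side of (A3) is continuous in $(\rho,\eta)$, including at $\rho=\rho_e$ and $\eta=0$.

At $\rho=\rho_e$ the last term of (A3) vanishes, and so does $X_0(\rho_e)$. Hence

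$$
k(\rho_e)=0,\qquad k'(\rho_e)=\frac{3e'(\rho_e)}{\rho_e}+\frac{12[e(\rho_e)-1]}{\rho_e^2}=\frac{3p'(\rho_e)}{\rho_e^5}>0. \tag{A5}
$$

So $k>0$ on some interval $(\rho_e,\rho_e+\epsilon)$. Choose $\sigma_1$ to be positive at $\rho_e$ and zero for $r\ge\rho_e+\epsilon$. Then (A3) is positive at $(\rho,\eta)=(\rho_e,0)$. By continuity it remains positive for $\rho$ slightly above $\rho_e$ and small $\eta>0$.

For small $\lambda>0$ the resulting black hole has $w_h>\rho_e$ and $M>M_0(w_h,Q)$. The scalar-free black hole with the same mass and charge therefore has $\rho_0>w_h$, and hence greater entropy. This proves statement 2.

Born-Infeld theory, $L=4b_0^2\big(\sqrt{1+b^2/b_0^2}-1\big)$, is an example. There $\ell=2b-b^3/(2b_0^2)+\dots$ is concave at small $b$.
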